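# Over-the-Air Computation Systems: A Short Proof of the Optimal Policy and Exact Scaling Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** In over-the-air computation (AirComp), $K$ sensors transmit at once and a receiver estimates the sum of their signals. Liu, Zang, Li and Vucetic, and independently Cao, Zhu, Xu and Huang, found the transmitting-receiving (Tx-Rx) policy that minimizes the mean-squared error (MSE) under peak power constraints. Its Rx-scaling factor is the largest of $K$ explicit ratios $g_i$. Their proofs split the problem into $K+1$ subproblems and compare the solutions. We replace this analysis by one identity: the derivative of the MSE, once minimized over the transmitters, is the minimum of increasing affine functions whose zeros are the $g_i$. The full theorem follows at once, together with uniqueness and the treatment of ties. As a supplement, we find the exact leading terms of the average MSE and the average power consumption of this policy under Rayleigh fading. This proves that the average power consumption vanishes, which Liu et al. observed numerically.

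## I. Introduction

A fusion center in a large sensor network often needs only the sum of the measurements. AirComp obtains this sum in one channel use by letting the wireless channel add the signals. The accuracy depends on how the sensors and the receiver scale those signals.

### A. What is the Computation-Optimal Policy?

A large Rx-scaling factor amplifies the noise. A small one leaves the weak sensors unable to compensate for their channels. The main theorem of Liu et al. [1, Theorem 1] gives the best compromise. Sort the channel magnitudes as $h_1\le\dots\le h_K$, let $P$ be the power limit and $\sigma^2$ the noise power, and choose the *critical number* $i^\star$ to maximize

$$
g_i=\frac{\sqrt P\sum_{k=1}^i h_k}{\sigma^2+P\sum_{k=1}^i h_k^2}.
$$

Then the receiver should scale by $g_{i^\star}$, the $i^\star$ weakest sensors should use full power, and the others should invert their channels. This is the theorem that we reprove.

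### B. Previous Work

The proof in [1] divides the range of the Rx-scaling factor into $K+1$ intervals and minimizes a quadratic on each. It uses six lemmas to show that two sequences are unimodal, namely the ratios $g_i$ and the negated minimum values. Cao et al. [2] allow unequal power limits and use the same division. They obtain the threshold structure from two lemmas and a theorem, and the rule for $i^\star$ from a further lemma [2, Lemma 3]. Later work on imperfect channel knowledge [3], waveform design [4] and weighted aggregation [5] also computes candidates and compares their MSEs. For a more general problem with a sensing constraint, Zheng et al. [6] give a convex reformulation, which they solve by an active-set analysis and root finding.

Our first step, the elimination of the Tx-scaling factors, is taken from [1], [2]. Our second step adapts two known ideas from optimization. One is to write a sum of positive parts as a largest partial sum. This is familiar from projection onto a simplex, where the threshold is also a largest ratio (see [7], and [8] for the reduction to one differentiable function). The other is Dinkelbach's observation [9] that the largest ratio $N_i/D_i$, with $D_i>0$, is the zero of $a\mapsto\max_i(N_i-aD_i)$. To our knowledge, these ideas have not been used before to prove the AirComp theorem.

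### C. Contributions and Paper Organization

- We prove [1, Theorem 1] in full from a single formula for a derivative. The formula gives global optimality and the rule for $i^\star$ together. The proof needs no interval subproblems, comparison of candidate MSEs, unimodality, convex reformulation or multipliers, and it invokes no outside result.

- We sharpen the scaling laws of the optimal policy. In [1], its average MSE is shown to be $O(1/\sqrt K)$, and its average power consumption is studied by simulation. We show that the two have orders $1/\sqrt K$ and $\ln K/\sqrt K$, and we find both constants.

Sec. II states the problem, and Sec. III contains the whole proof of the main theorem. The scaling laws appear in Sec. IV and are proved in the appendices. Sec. V concludes.

*Notations:* $[x]^+\triangleq\max\{x,0\}$. The symbols $\mathsf E[\cdot]$ and $\mathbf 1\{\cdot\}$ denote expectation and the indicator of an event. An empty sum is zero.

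## II. System Model

We use the model of [1]. Sensor $k\in\{1,\dots,K\}$ multiplies its signal $x_k$ by a Tx-scaling factor $b_k\in\mathbb C$ and sends it over a channel with known coefficient $h_k\in\mathbb C\setminus\{0\}$. With Rx-scaling factor $a\in\mathbb C$, the estimate of $\sum_k x_k$ is

$$
r=a\Big(\sum_{k=1}^K h_kb_kx_k+n\Big).
$$

The signals and the noise $n$ are independent and have zero mean. Each signal has unit variance, and the noise has variance $\sigma^2>0$. For a power limit $P>0$, the design problem is

$$
\min_{a,\{b_k\}}\ \mathsf{MSE}=\sum_{k=1}^K|ah_kb_k-1|^2+\sigma^2|a|^2
\quad\text{subject to}\quad |b_k|^2\le P,\ \forall k. \tag{1}
$$

The power consumption of a policy is $\mathsf{PW}\triangleq\sum_k|b_k|^2$.

The phases of $a$ and $h_k$ can be absorbed into $b_k$ without changing the objective or the constraints. After relabeling the sensors, we may therefore assume that $a\ge0$ and $0<h_1\le\dots\le h_K$. For $1\le k\le K$ and $0\le i\le K$, we write

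$$
c_k\triangleq\sqrt P\,h_k,\qquad
D_i\triangleq\sigma^2+\sum_{k=1}^i c_k^2,\qquad
g_i\triangleq\frac1{D_i}\sum_{k=1}^i c_k. \tag{2}
$$

Thus every $D_i$ is positive, $g_0=0$, and $g_1,\dots,g_K$ are the positive ratios of Sec. I-A.

## III. Computation-Optimal AirComp System

### A. Computation-Optimal Policy

Fix $a>0$. The feasible values of $ah_kb_k$ fill the disc of radius $ac_k$ about the origin. The unique point of this disc nearest to $1$ is $\min\{ac_k,1\}$. Hence the unique best Tx-scaling factors are

$$
b_k=\min\Big\{\sqrt P,\ \frac1{ah_k}\Big\}, \tag{3}
$$

and the resulting MSE is

$$
F(a)\triangleq\sum_{k=1}^K\big([1-ac_k]^+\big)^2+\sigma^2a^2. \tag{4}
$$

For $a=0$, every choice of $\{b_k\}$ gives $\mathsf{MSE}=K=F(0)$. It remains to minimize $F$ over $a\ge0$.

**Lemma 1.** For every $a\ge0$,

$$
F'(a)=2\min_{0\le i\le K}D_i\,(a-g_i). \tag{5}
$$

An index $i$ attains this minimum iff $ac_k\le1$ for all $k\le i$ and $ac_k\ge1$ for all $k>i$.

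*Proof.* Since the $c_k$ are positive and nondecreasing, the positive terms of the sequence $c_k(1-ac_k)$ come first. Their sum is therefore the largest partial sum. A partial sum attains this value iff it contains no negative term and omits no positive term, which is the stated condition on $i$. The function $([x]^+)^2$ has derivative $2[x]^+$ everywhere, so

$$
\frac{F'(a)}2=\sigma^2a-\sum_{k=1}^Kc_k[1-ac_k]^+
=\sigma^2a-\max_{0\le i\le K}\sum_{k=1}^ic_k(1-ac_k)
=\min_{0\le i\le K}D_i(a-g_i).\qquad\blacksquare
$$

**Theorem 1 (Computation-optimal policy [1], [2]).** Let $i^\star$ be any maximizer of $g_i$ over $1\le i\le K$. The unique solution of (1) with $a\ge0$ is

$$
a^\star=g_{i^\star},\qquad
b_k^\star=\begin{cases}\sqrt P,&k\le i^\star,\\[2pt] 1/(a^\star h_k),&k>i^\star.\end{cases} \tag{6}
$$

*Proof.* If $a<a^\star$, the term $i=i^\star$ in (5) is negative, so $F'(a)<0$. If $a>a^\star$, all the terms are positive, so $F'(a)>0$. Thus $a^\star$ is the unique minimizer of $F$.

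At $a=a^\star$, the term $i=i^\star$ is zero and no term is negative, so $i^\star$ attains the minimum in (5). By Lemma 1,

$$
a^\star c_k\le1\ \text{ for }k\le i^\star,\qquad a^\star c_k\ge1\ \text{ for }k>i^\star. \tag{7}
$$

Hence (3) becomes (6). $\blacksquare$

### B. Remarks and Consequences

**Remark 1 (The statement in [1]).** In [1], the optimal Rx-scaling factor is described as $g_{i^\star}$ clipped to the interval $\mathcal S_{i^\star}$. Here $\mathcal S_i=(1/c_{i+1},1/c_i]$ for $1\le i<K$, and $\mathcal S_K=[0,1/c_K]$. By (7), $g_{i^\star}$ already lies in the closure of $\mathcal S_{i^\star}$. Clipping does not change its value, so (6) is exactly the policy of [1].

**Remark 2 (Ties).** The maximizer need not be unique. For example, $\sigma^2=1$ and $(c_1,c_2)=(1,2)$ give $g_1=g_2=1/2$. By Theorem 1, all maximizers give the same policy. The largest maximizer satisfies $a^\star\in\mathcal S_{i^\star}$. Indeed, if $i^\star<K$ and $a^\star c_{i^\star+1}=1$, then $i^\star+1$ also attains the minimum in (5) at $a^\star$, so $g_{i^\star+1}=a^\star$.

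**Remark 3 (Unequal power limits).** If sensor $k$ has its own limit $P_k>0$, as in [2], sort the sensors by $c_k\triangleq\sqrt{P_k}\,h_k$ and replace $\sqrt P$ by $\sqrt{P_k}$ in (3) and (6). The proof is unchanged.

Substituting (6) gives the performance formulas of [1, Proposition 1].

**Proposition 1.** Let $\tau\triangleq1/(a^\star\sqrt P)$. The computation-optimal policy has

$$
\mathsf{MSE}^\star=F(a^\star)=\sum_{k=1}^{i^\star}(1-a^\star c_k)^2+\sigma^2(a^\star)^2,
$$

$$
\mathsf{PW}^\star=Pi^\star+\frac1{(a^\star)^2}\sum_{k>i^\star}\frac1{h_k^2}
=P\sum_{k=1}^K\min\Big\{1,\frac{\tau^2}{h_k^2}\Big\}. \tag{8}
$$

## IV. Ergodic Performance of the Computation-Optimal Policy

We now assume Rayleigh fading. The function $F$, its minimizer and the last expression in (8) do not depend on the order of the sensors. We may therefore leave the channels unsorted and take $h_1,\dots,h_K$ independent, each with density $2xe^{-x^2}$ on $x>0$. The parameters $P$ and $\sigma^2$ are fixed, and $\rho\triangleq P/\sigma^2$.

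In the terminology of [1], a policy is *computation-effective* if $\mathsf E[\mathsf{MSE}]/K\to0$, and *energy-efficient* if $\mathsf E[\mathsf{PW}]/K\to0$, as $K\to\infty$.

### A. Average Computation MSE

The bound $O(1/\sqrt K)$ is obtained in [1] through auxiliary policies and order statistics. Evaluating $F$ at a deterministic point avoids both, because the sum in (4) then has independent terms.

**Theorem 2.** For every $K\ge1$,

$$
\sqrt{\frac2{3\rho K}}-\frac1K\Big(\frac1\rho+\frac15\Big)
\le\frac{\mathsf E[\mathsf{MSE}^\star]}K
\le\sqrt{\frac2{3\rho K}}.
$$

In particular, the computation-optimal policy is computation-effective.

*Proof.* See Appendix A. $\blacksquare$

### B. Average Power Consumption

The obstacle noted in [1] is that the distribution of $i^\star$ is hard to analyze. By (8), it is enough to locate the threshold $\tau$, and the sign of $F'$ does this.

**Theorem 3.** As $K\to\infty$,

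$$
\frac{\mathsf E[\mathsf{PW}^\star]}K=(1+o(1))\,P\sqrt{\frac3{2\rho}}\ \frac{\ln K}{\sqrt K}.
$$

In particular, the computation-optimal policy is energy-efficient.

*Proof.* See Appendix B. $\blacksquare$

## V. Concluding Remarks

Identity (5) explains why the largest ratio $g_i$ is the optimal Rx-scaling factor: a minimum of increasing affine functions changes sign at the largest of their zeros. Treating the MSE as one function of the Rx-scaling factor also removes order statistics from the fading analysis. It shows that the computation-optimal policy is both computation-effective and energy-efficient, and it gives the exact rates.

## Appendix A: Proof of Theorem 2

For a deterministic $t>0$, let

$$
a_t\triangleq\frac1{t\sqrt P},\qquad
e_k\triangleq[1-a_tc_k]^+=[1-h_k/t]^+,\qquad
X_t\triangleq\sum_{k=1}^Kh_ke_k.
$$

On $0\le u\le1$, the density $2t^2ue^{-t^2u^2}$ of $h_k/t$ lies between $2t^2u(1-t^2u^2)$ and $2t^2u$. Integrating these polynomial bounds gives

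$$
\mathsf E[e_k^2]\le\frac{t^2}6,\qquad
\mathsf E[2e_k-e_k^2]\ge\frac{t^2}2-\frac{t^4}6, \tag{A.1}
$$

and, using independence for the variance,

$$
(1-t^2)\frac{Kt^3}6\le\mathsf E[X_t]\le\frac{Kt^3}6,\qquad
\operatorname{Var}(X_t)\le K\,\mathsf E[h_1^2e_1^2]\le\frac{Kt^4}{30}. \tag{A.2}
$$

Now choose $t^4=6/(\rho K)$. For the upper bound,

$$
\mathsf E[\mathsf{MSE}^\star]\le\mathsf E[F(a_t)]
\le\frac{Kt^2}6+\frac1{\rho t^2}=\frac{Kt^2}3=\sqrt{\frac{2K}{3\rho}}.
$$

For the lower bound, note that $([y]^+)^2\ge2e[y]^+-e^2\ge2ey-e^2$ for all real $y$ and all $e\ge0$. Taking $y=1-ac_k$ and $e=e_k$, we obtain, for every $a\ge0$,

$$
F(a)\ge\sum_{k=1}^K(2e_k-e_k^2)-2a\sqrt P\,X_t+\sigma^2a^2
\ge\sum_{k=1}^K(2e_k-e_k^2)-\rho X_t^2.
$$

Set $a=a^\star$ and take expectations. By (A.1) and (A.2),

$$
\mathsf E[\mathsf{MSE}^\star]
\ge\frac{Kt^2}2-\frac{Kt^4}6-\rho\Big(\frac{K^2t^6}{36}+\frac{Kt^4}{30}\Big)
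=\frac{Kt^2}3-\frac1\rho-\frac15.
$$

Dividing both bounds by $K$ proves the theorem.

## Appendix B: Proof of Theorem 3

We keep the notation of Appendix A, with $t>0$ again arbitrary, and put $Y_t\triangleq\rho tX_t$. Differentiating (4) gives

$$
F'(a_t)=2\sigma^2a_t(1-Y_t).
$$

By the proof of Theorem 1, $F'(a_t)$ has the sign of $a_t-a^\star$, which is the sign of $\tau-t$. Hence

$$
\tau>t\iff Y_t<1,\qquad \tau<t\iff Y_t>1.
$$

Fix $\lambda>0$ with $\lambda\ne1$, and choose $t^4=6\lambda/(\rho K)$. The implied constants below may depend on $\lambda$ and $\rho$. By (A.2), $\mathsf E[Y_t]\to\lambda$ and $\operatorname{Var}(Y_t)\le\lambda\rho t^2/5=O(K^{-1/2})$. Chebyshev's inequality then gives

$$
\Pr(\tau>t)=O(K^{-1/2})\ \text{ if }\lambda>1,\qquad
\Pr(\tau<t)=O(K^{-1/2})\ \text{ if }\lambda<1. \tag{B.1}
$$

Let $W(s)\triangleq K^{-1}\sum_k\min\{1,s^2/h_k^2\}$ for $s>0$, so that $\mathsf{PW}^\star/K=P\,W(\tau)$ by (8). Since $W$ is nondecreasing and takes values in $[0,1]$,

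$$
W(t)-\mathbf 1\{\tau<t\}\le W(\tau)\le W(t)+\mathbf 1\{\tau>t\}. \tag{B.2}
$$

Each $h_k^2$ is standard exponential and $t\to0$, so

$$
\begin{aligned}
\mathsf E[W(t)]&=1-e^{-t^2}+t^2\int_{t^2}^\infty\frac{e^{-u}}u\,\mathrm du
=t^2\ln\frac1{t^2}+O(t^2)\\
&=\sqrt{\frac{3\lambda}{2\rho}}\ \frac{\ln K}{\sqrt K}+O(K^{-1/2}).
\end{aligned}
$$

Take expectations in (B.2) and apply (B.1). The limit superior of $\sqrt K\,\mathsf E[W(\tau)]/\ln K$ is at most $\sqrt{3\lambda/(2\rho)}$ for every $\lambda>1$. Its limit inferior is at least $\sqrt{3\lambda/(2\rho)}$ for every $0<\lambda<1$. Letting $\lambda\to1$ from each side proves the theorem.
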